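\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Hyp}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Fixed point free involutions and Saccheri quadrilaterals]{Fixed point free involutions\\ and Saccheri quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlier showed that a fixed point free involution of a hyperbolic surface of genus $2$ moves some point by at most $\arccosh\frac{5+\sqrt{17}}{2}$, that exactly one surface is extremal, and that there is no such bound in odd genus. We give a short self-contained proof. In genus $2$, the point farthest from the boundary of a quotient disc splits that disc into Saccheri quadrilaterals, and the bound becomes the inequality $\cos\theta_1+\cos\theta_2+\cos\theta_3\le\frac32$ for the angles of a Euclidean triangle.
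\end{abstract}
\maketitle

\section{Introduction}

An involution $\tau$ of a closed surface $S$ with no fixed points has a positive \emph{displacement}
\[
\delta(\tau)=\min_{p\in S}d(p,\tau(p)).
\]
Upper bounds on this quantity are closely tied to Gromov's filling area conjecture \cite{Gr,BCIK}. For hyperbolic metrics, Parlier \cite{Par} proved the following two theorems.

\begin{theorem}\label{thm:odd}
Let $g\ge3$ be odd and let $k>0$. Some hyperelliptic hyperbolic surface of genus $g$ has both an orientation reversing and an orientation preserving involution of displacement greater than $k$.
\end{theorem}

\begin{theorem}\label{thm:two}
Every fixed point free involution $\tau$ of a closed orientable hyperbolic surface $S$ of genus $2$ satisfies
\[
\delta(\tau)\le L:=\arccosh\frac{5+\sqrt{17}}{2}.
\]
Up to isometry, equality holds for exactly one pair $(S,\tau)$.
\end{theorem}

The original proof of Theorem \ref{thm:two} cuts $S$ into two one-holed tori, compares their simple arcs with their simple closed geodesics, and then applies Schmutz's determination of the one-holed torus of maximal systole (\cite{Sch}; see also \cite[Proposition 4.3]{Par2}). Gendulphe \cite{Ge} obtained $L$ as the maximal systole of $S/\tau$, from a cell decomposition of a fundamental domain in Teichm\"uller space. Palesi \cite{Pal} recovered the inequality from trace identities and a descent in the tree of Markoff triples.

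The proof given here needs no description of the simple closed geodesics, no twist parameter and no earlier extremal result. We choose a single point, the one farthest from the boundary in a disc covered by $S$. Gauss--Bonnet then shows that the disc consists of at most three Saccheri quadrilaterals, and one trigonometric formula gives the bound together with its equality case. Pasting congruent quadrilaterals produces both the extremal surface and the surfaces of Theorem \ref{thm:odd}, so one estimate proves both lower bounds.

Several ingredients have earlier sources. The curve $\beta$ below, the two kinds of short paths in genus $2$, and the idea of pinching two exchanged geodesics in odd genus are in \cite{Par}. The quotient disc is the hemisphere used by Katz and Sabourau \cite{KS}, who also double paths from its branch points to its boundary. Our quadrilaterals are those one would get from the cut locus of the boundary, a classical tool \cite{BE}, and inequality \eqref{eq:main} corresponds to the one-holed torus case of Bavard's bound on collars \cite{Ba}. None of these results is assumed. The step which shortens the argument is Lemma \ref{lem:cut}.

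\section{Definitions, notations and preliminaries}

Surfaces are compact, orientable and of curvature $-1$. An \emph{involution} is an isometry of order $2$, and $\ell$ denotes length.

A \emph{Saccheri quadrilateral} is a convex quadrilateral in $\Hyp^2$ with two equal sides, the \emph{legs}, perpendicular to a third, the \emph{base}. The fourth side is the \emph{summit}. The segment joining the midpoints of the base and the summit is perpendicular to both and is an axis of symmetry. Let $h$ be its length, $b$ the length of the base, and $\theta$ the angle at either end of the summit. Each half of the quadrilateral has three right angles, so that \cite[Theorem 2.3.1]{Bu}
\begin{equation}\label{eq:sac}
\sinh h\,\sinh\frac b2=\cos\theta .
\end{equation}
There is exactly one such quadrilateral for each $b>0$ and $\theta\in(0,\frac\pi2)$. To \emph{fold} it is to identify the two halves of its summit by the symmetry. The result is a triangle with angles $\frac\pi2,\frac\pi2,2\theta$ which contains one cone point of angle $\pi$.

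For $m\ge3$, an \emph{$m$-disc} is a hyperbolic disc $D$ with geodesic boundary and $m$ interior cone points of angle $\pi$. Let $F$ be the double cover of $D$ branched at the cone points, and $J$ its deck involution. Doubling $F$ along $\beta=\partial F$ gives a smooth closed surface $S(D)$. Let $\sigma$ be the reflection in $\beta$ which exchanges its two halves. Extend $J$ to $S(D)$ so that it commutes with $\sigma$, and put
\[
\tau_D=\sigma J .
\]
This is an orientation reversing involution. It has no fixed points, since it exchanges the halves and acts on $\beta$ as $J$. The surface $S(D)$ has genus $m-1$, because $\chi(F)=2-m$, and it is hyperelliptic, because $S(D)/J$ is a sphere. Finally, the monodromy around $\partial D$ is $J^m$. Hence:
\begin{itemize}
\item if $m$ is even, $\beta$ has two components and $\tau_D$ exchanges them;
\item if $m$ is odd, $\beta$ is one geodesic of length $2\ell(\partial D)$ and $\tau_D$ rotates it by half its length.
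\end{itemize}

\section{The general case}

Fold $m$ copies of the Saccheri quadrilateral with base $b$ and angle $\theta=\frac\pi m$, and paste them cyclically along their legs. The angle at the common vertex is $2\pi$, so we obtain an $m$-disc $D_m(b)$, with boundary length $mb$.

\begin{lemma}\label{lem:lower}
Let $h$ be given by $\sinh h\,\sinh\frac b2=\cos\frac\pi m$, and let $t$ be an involution of $S(D_m(b))$ which exchanges the two halves. Then
\[
\delta(t)\ge\min\Big\{2h,\ \min_{q\in\beta}d_\beta(q,t(q))\Big\},
\]
where $d_\beta$ is distance along $\beta$, taken to be infinite between different components.
\end{lemma}

\begin{proof}
A shortest path from any point $p$ to $t(p)$ meets $\beta$ at some point $q$, and
\[
d(q,t(q))\le d(q,t(p))+d(t(p),t(q))=d(q,t(p))+d(p,q)=d(p,t(p)).
\]
So it suffices to bound the length of a path $c$ from $q\in\beta$ to $t(q)\in\beta$.

The surface is tiled by $4m$ copies of the quadrilateral. Once the summits are removed, the tiles are pasted only along legs and bases. On what remains, the distance to the base and the orthogonal projection to the base are therefore well defined, and neither map increases lengths. If $c$ meets a summit, then its parts before the first meeting and after the last one both have length at least $h$. Otherwise $c$ projects to a path in $\beta$ from $q$ to $t(q)$, and $\ell(c)\ge d_\beta(q,t(q))$.
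\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $D=D_{g+1}(b)$, with $b$ so small that $2h>k$. As $g+1$ is even, $\tau_D$ exchanges the components of $\beta$, and Lemma \ref{lem:lower} gives $\delta(\tau_D)>k$.

The symmetry of one quadrilateral extends to a reflection of $D$, which fixes a point of $\partial D$. Lift it to an isometry $r$ of $F$ fixing a point of $\beta$. Then $r$ preserves each component of $\beta$ and commutes with $J$. Also $r^2$ is a deck transformation fixing a point of $\beta$, so it is the identity. Extend $r$ to $S(D)$ so that it commutes with $\sigma$. Then $r\tau_D$ is an orientation preserving involution which exchanges the halves and the components of $\beta$. By the lemma, $\delta(r\tau_D)>k$.
\end{proof}

\section{The case of genus $2$}

We begin with the standard fact that, in genus $2$, the construction of Section 2 gives every example.

\begin{lemma}\label{lem:disc}
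If $\tau$ is a fixed point free involution of a closed surface $S$ of genus $2$, then $(S,\tau)$ is isometric to $(S(D),\tau_D)$ for some $3$-disc $D$.
\end{lemma}

\begin{proof}
The closed surface $S/\tau$ has odd Euler characteristic, so $\tau$ reverses orientation and is antiholomorphic. The antilinear involution $\omega\mapsto\overline{\tau^*\omega}$ of the space of holomorphic $1$-forms fixes some basis $\omega_1,\omega_2$. The hyperelliptic map $x=\omega_1/\omega_2$, which has degree $2$ and six branch values, thus satisfies $x\circ\tau=\bar x$. Its deck involution $J$ is an isometry, and commutes with $\tau$ because $\tau J\tau$ is also a nontrivial deck transformation.

Over a point of $\mathbb R\cup\{\infty\}$, the map $\tau$ permutes the fibre without fixing a point. So no such point is a branch value, and $\tau=J$ on $\beta=x^{-1}(\mathbb R\cup\{\infty\})$. Hence $\sigma=\tau J$ fixes $\beta$ pointwise and exchanges the preimages of the two half-planes. It follows that $\beta$ is geodesic and that $S$ is the double of the preimage $F$ of the closed upper half-plane. The branch values form three conjugate pairs, so $D=F/J$ is a $3$-disc.
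\end{proof}

\begin{lemma}\label{lem:cut}
Every $3$-disc $D$ is obtained by pasting folded Saccheri quadrilaterals cyclically along their legs. Either there are three of them and $\theta_1+\theta_2+\theta_3=\pi$, or there are two and $\theta_1+\theta_2=\frac\pi2$.
\end{lemma}

\begin{proof}
Let $v\in D$ be a point farthest from $\partial D$, and call the shortest paths from $v$ to $\partial D$ \emph{spokes}. Being minimizing, the spokes are perpendicular to $\partial D$, meet each other only at $v$, and contain no cone point except possibly $v$.

\emph{Consecutive spokes make angles less than $\pi$.} In the universal cover $\Hyp^2$ of $S(D)$, the distance to $\partial D$ lifts to the distance to a locally finite family of lines. The spokes lift to the perpendiculars from a lift $\tilde v$ of $v$ to the finitely many nearest lines. Suppose that two consecutive perpendiculars made an angle of at least $\pi$, or that there were only one. Some direction at $\tilde v$ would then make an angle of at least $\frac\pi2$ with all of them. A small move in that direction strictly increases the distance to each nearest line, which contradicts the choice of $v$.

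So the spokes cut $D$ into \emph{sectors}, each a triangle with angles $\frac\pi2,\frac\pi2$ and $\varphi<\pi$. There are at least three sectors if the total angle at $v$ is $2\pi$, and at least two if it is $\pi$.

\emph{Each sector contains exactly one cone point in its interior.} By Gauss--Bonnet, a sector with $n$ interior cone points has area $n\pi-\varphi$, so $n\ge1$. But only three cone points are available, and only two if $v$ is itself a cone point. Hence there are exactly three sectors, or exactly two in the latter case, and $n=1$ in each.

Now cut a sector along a shortest path, within the sector, from $v$ to its cone point $w$ (Figure \ref{fig:cut}). As the sector has convex boundary, this path is a geodesic arc which meets the boundary only at $v$. The angle at $w$ is $\pi$, so the two banks of the cut form one geodesic side with midpoint $w$. The result is a convex quadrilateral in which two spokes, of equal length, stand perpendicularly on an arc of $\partial D$. It is a Saccheri quadrilateral with $2\theta=\varphi$, and folding it restores the sector. The angles $\varphi$ add up to the total angle at $v$, which gives the stated sums.
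\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) circle (1.6);
\foreach \a in {90,210,330} {\draw (0,0)--(\a:1.6);}
\foreach \a in {30,150,270} {\draw[dashed] (0,0)--(\a:0.9); \fill (\a:0.9) circle (1.6pt);}
\node at (60:0.38) {$v$};
\node[right] at (270:0.9) {$w$};
\begin{scope}[xshift=5cm,yshift=-1.2cm]
\draw[thick] (-1.3,0)--(1.3,0);
\draw (-1.3,0)--(-1.3,2.5) (1.3,0)--(1.3,2.5);
\draw[dashed] (-1.3,2.5) parabola bend (0,1.7) (1.3,2.5);
\draw[dotted] (0,0)--(0,1.7);
\fill (0,1.7) circle (1.6pt);
\node[above] at (0,1.7) {$w$};
\node[above] at (-1.3,2.5) {$v$};
\node[above] at (1.3,2.5) {$v$};
\node at (-1.12,1.9) {$\theta$};
\node at (1.12,1.9) {$\theta$};
\node[right] at (0,0.85) {$h$};
\node[below] at (0,0) {$b$};
\end{scope}
\end{tikzpicture}
\caption{The three sectors of $D$, and one of them cut open}\label{fig:cut}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:two}]
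We first note that $L$ is the only positive solution of
\begin{equation}\label{eq:L}
\sinh\frac L2\,\sinh\frac L6=\frac12 .
\end{equation}
Indeed, with $c=\cosh\frac L3$ this equation reads $2c^2-c-2=0$. Thus $c=\frac{1+\sqrt{17}}4$, and $\cosh L=4c^3-3c=2c+2=\frac{5+\sqrt{17}}2$.

\emph{The bound.} Write $(S,\tau)=(S(D),\tau_D)$ and $\delta=\delta(\tau)$. Let $b_i,h_i,\theta_i$ be the parameters of the quadrilaterals of Lemma \ref{lem:cut}. If there are only two, put $b_3=0$ and $\theta_3=\frac\pi2$, so that $\theta_1+\theta_2+\theta_3=\pi$ in all cases.

Since $\tau$ rotates $\beta$ by half its length,
\[
\delta\le\ell(\partial D)=b_1+b_2+b_3 .
\]
The axis of the $i$-th quadrilateral lifts to a path of length $h_i$ from a fixed point $p$ of $J$ to $\beta$. Together with its mirror image, this path joins $p$ to $\sigma(p)=\tau(p)$. So $\delta\le2h_i$, and \eqref{eq:sac} gives
\[
\sinh\frac\delta2\,\sinh\frac{b_i}2\le\cos\theta_i .
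\]
This also holds for $i=3$ when $b_3=0$. As $\sinh$ is increasing and strictly convex on $[0,\infty)$, and $\cos$ is strictly concave on $[0,\frac\pi2]$, we get
\begin{equation}\label{eq:main}
3\sinh\frac\delta2\,\sinh\frac\delta6\ \le\ \sinh\frac\delta2\,\sum_{i=1}^3\sinh\frac{b_i}2\ \le\ \sum_{i=1}^3\cos\theta_i\ \le\ \frac32 .
\end{equation}
By \eqref{eq:L}, this means that $\delta\le L$.

\emph{Uniqueness.} If $\delta=L$, equality holds throughout \eqref{eq:main}. The first equality forces $b_i=\frac L3$ and the last forces $\theta_i=\frac\pi3$, for all $i$. Hence $D=D_3(\frac L3)$, which determines $(S,\tau)$.

\emph{Sharpness.} For $D=D_3(\frac L3)$, equations \eqref{eq:sac} and \eqref{eq:L} give $2h=L$, while $d_\beta(q,\tau_D(q))=\ell(\partial D)=L$ for all $q\in\beta$. By Lemma \ref{lem:lower}, $\delta(\tau_D)\ge L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCIK} V. Bangert, C. Croke, S. Ivanov and M. Katz, \emph{Filling area conjecture and ovalless real hyperelliptic surfaces}, Geom. Funct. Anal. \textbf{15} (2005), 577--597.

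\bibitem{Ba} C. Bavard, \emph{Anneaux extr\'emaux dans les surfaces de Riemann}, Manuscripta Math. \textbf{117} (2005), 265--271.

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{Ge} M. Gendulphe, \emph{Paysage systolique des surfaces hyperboliques compactes de caract\'eristique $-1$}, arXiv:math/0508036.

\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{KS} M. Katz and S. Sabourau, \emph{Hyperellipticity and systoles of Klein surfaces}, arXiv:1201.0361.

\bibitem{Pal} F. Palesi, \emph{Trace systoles and sink constants}, arXiv:2201.09088.

\bibitem{Par} H. Parlier, \emph{Fixed point free involutions on Riemann surfaces}, Israel J. Math. \textbf{166} (2008), 297--311.

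\bibitem{Par2} H. Parlier, \emph{Simple closed geodesics and the study of Teichm\"uller spaces}, arXiv:0912.1540.

\bibitem{Sch} P. Schmutz, \emph{Riemann surfaces with shortest geodesic of maximal length}, Geom. Funct. Anal. \textbf{3} (1993), 564--631.

\end{thebibliography}
\end{document}
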